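# Chaos Pass Filter: Minimal Bit Error Rate of Synchronized Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest bit error rate that a chaos pass filter can reach in linear response is determined up to a constant factor. The result covers iterated maps with arbitrary delay, fluctuating slopes and arbitrary receiving networks. The minimum is set by the sum $h$ of the positive conditional Lyapunov exponents of the sender. For $0<h\le 1$ and bounded slopes it is of the order $\sqrt h\,e^{-c/h}$, where $c=\ln 2-\pi^2/24$. An explicit receiver attains this order at every delay. For the Bernoulli map of slope $3/2$, the minimum over all receivers is exactly $1/8$. With bi-directional coupling, errors are unavoidable whenever a passive copy of the sender is exponentially unstable. For undelayed, uni-directionally coupled logistic maps, the divergence thresholds of all moments of the response are also obtained exactly.

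## I. Introduction

A chaotic unit that is driven by the signal of another one can lock onto its trajectory [1]. If a small message is added to the signal, the receiver follows mainly the carrier, so the difference between its input and its output reveals the message [2]. This effect is known as the chaos pass filter [3], and it has been used for transmission through installed optical fibers [4].

Zeeb, Kestler, Kanter and Kinzel [5] analyzed the filter as a problem of linear response. They found that the message excites large deviations from synchronization, with diverging moments and high bit error rates. They calculated the error rate for undelayed maps, at two isolated couplings of the logistic map and along a devil's staircase of the Bernoulli map. Error rates of delayed systems and networks were simulated. These rates did not follow the transverse Lyapunov exponents. It remained open which property of the dynamics causes the errors, and how far a better receiver could reduce them.

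Entropy is known to limit synchronization in other respects. It sets the required channel capacity [6]. Through Bode's sensitivity integral it also bounds the noise power in a feedback loop from below [7], and there are versions for time-varying systems [8] and for $L^p$ norms [9]. These bounds do not determine the error rate. A bit is lost only if the deviation exceeds the message amplitude, and for weak chaos this is a rare event. Analytic error rates are available for particular laser systems with parameter mismatch [10], whereas the errors studied here are caused by the message itself.

In this paper the problem is solved for all synchronizing receivers at once. The minimal error rate obeys

$$
r_{\min}\asymp\sqrt h\,\exp\Big(-\frac{\ln 2-\pi^2/24}{h}\Big),\qquad 0<h\le1, \tag{1}
$$

where $\asymp$ denotes upper and lower bounds whose constants depend only on the maximal slope of the sender. No assumption is made about the correlations of the slopes, and the delay does not enter the constants.

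Section II defines the model and derives a constraint on its response. Section III treats the moments, the error rate, the optimal receivers and bi-directional coupling. Section IV applies the results to networks, and Section V gives a summary. The longer proofs are in the Appendix.

## II. The Sender and Receiver Setup

The sender has a scalar variable $x_t$ and a delay $\tau$, and we put $K=\tau+1$. It transmits $z_t=x_t+m_t$, where $m_t$ is the message. All other units and their delay lines are collected in a finite-dimensional vector $\xi_t$, which produces the receiver output $y_t$:

$$
x_t=F(x_{t-1},\dots,x_{t-K};\xi_{t-1}),\qquad \xi_t=G(\xi_{t-1},z_{t-1}),\qquad y_t=H(\xi_t). \tag{2}
$$

The coupling is uni-directional if $F$ does not depend on $\xi$.

The two-unit systems of Ref. [5] are special cases. Their receiver is

$$
y_t=(1-\epsilon)f(y_{t-1})+\epsilon\kappa f(y_{t-K})+\epsilon(1-\kappa)f(z_{t-K}),
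$$

and their sender is one of the following.

- Uni-directional setup:
$$x_t=(1-\epsilon)f(x_{t-1})+\epsilon f(x_{t-K}). \tag{3}$$
- Bi-directional setup:
$$x_t=(1-\epsilon)f(x_{t-1})+\epsilon\kappa f(x_{t-K})+\epsilon(1-\kappa)f(y_{t-K}). \tag{4}$$

For the general system (2) we make three assumptions.

1. Without a message there is a stationary ergodic state with $y_t=x_t$. The maps $F,G,H$ are differentiable along almost every trajectory.
2. The slopes $b_{t,k}=\partial F/\partial x_{t-k}$ satisfy $\sum_k|b_{t,k}|\le L$ for some $L\ge1$. For Eqs. (3) and (4) one can take $L=\max|f'|$.
3. Synchronization is linearly stable. Almost surely, the distance $d_t=\delta y_t-\delta x_t$ tends to zero for every solution of the linearized equations without a message. Moreover $\sum_j g_{t,j}^2<\infty$, where $g_{t,j}$ is the distance at time $t$ caused by a unit pulse of the message at time $t-j$.

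As in Ref. [5], we work with the linearized equations. The stationary response is

$$
d_t=\sum_{j\ge1}g_{t,j}\,m_{t-j}. \tag{5}
$$

If the inputs of the sender are held fixed, its perturbations evolve as

$$
u_t=\sum_{k=1}^K b_{t,k}\,u_{t-k}. \tag{6}
$$

The $K$ Lyapunov exponents of this equation are the conditional exponents of the sender [1]. **We denote the sum of the positive ones by $h$.** For uni-directional coupling they are the ordinary exponents of the sender, and $h$ is its Kolmogorov–Sinai entropy whenever Pesin's formula holds.

Stability constrains the response. If $u_0,u_1,\dots$ solves Eq. (6) for $t\ge K$, then

$$
u_t-\sum_{j=1}^{t}g_{t,j}\,u_{t-j}\longrightarrow0\qquad(t\to\infty). \tag{7}
$$

To see this, send the message $m_t=u_t$ from time zero on. A system starting at rest responds with the sum in Eq. (7). For $t\ge K$ the same linearized equations have a second solution, $\delta x_t=-u_t$ and $\delta\xi_t=0$, because the transmitted signal is then unchanged. Its distance is $d_t=u_t$. The difference of the two solutions solves the equations without a message, so assumption 3 gives Eq. (7).

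Thus a message that imitates a perturbation of the sender is removed together with the carrier.

## III. Linear Response

### A. Moments

For independent, bounded, symmetric message values, the moments of the response are $\chi_n=\langle|d|^n\rangle/\langle|m|^n\rangle$. In Ref. [5] their divergence thresholds were calculated by treating successive slopes as uncorrelated. For the example studied there, this approximation can be removed.

Take $f(x)=4x(1-x)$ and uni-directional coupling with $\tau=\kappa=0$ and $1/2<\epsilon<1$. With $x_t=\sin^2(\vartheta_t/2)$, the angle is uniformly distributed and doubles at each step. The product of the slopes $4\cos\vartheta_t$ telescopes, which is the known reason for the anomalous Lyapunov fluctuations of this map [11]. Hence

$$
g_{t,j}=\epsilon(1-\epsilon)^{j-1}\,2^j\,\frac{\sin(2^j\vartheta)}{\sin\vartheta},\qquad\vartheta=\vartheta_{t-j}.
$$

The modulus of the last factor is at most $\min(2^j,1/|\sin\vartheta|)$, and it is at least $2^{j-1}$ for $|\vartheta|\le2^{-j}$. Its $L^n$ norm is therefore of the order $2^{j(1-1/n)}$ for $n>1$, and it is $O(j)$ for $n=1$. For $n>1$ this gives

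$$
\langle|g_{t,j}|^n\rangle^{1/n}\asymp\big[2^{2-1/n}(1-\epsilon)\big]^j ,
$$

with constants independent of $j$.

If the bracket is below one, $\chi_n$ is finite by Minkowski's inequality. Conversely, if $\chi_n$ is finite, the partial sums of Eq. (5) converge in $L^n$, because they are conditional expectations of $d_t$. The terms then tend to zero in $L^n$, so the bracket is below one. For $n=1$, and hence for all $n\le1$, the moment is finite throughout the synchronized range. Thus $\chi_n$ is finite exactly when

$$
\epsilon>\epsilon_n=\max\Big(\tfrac12,\;1-2^{1/n-2}\Big). \tag{8}
$$

This agrees with Ref. [5] at $n=2$. It gives $\epsilon_1=1/2$ and $\epsilon_4\approx0.703$, where the approximation gives $0.607$ and $0.681$.

### B. Bit Error Rate

We return to the general system (2). Let $m_t=M\sigma_t$, where the $\sigma_t=\pm1$ are independent fair bits, independent of the unperturbed trajectory. Each bit is read from the sign of $z_t-y_t=m_t-d_t$. Since $d_t$ is symmetric and independent of $\sigma_t$, the error rate of Ref. [5] is

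$$
r=\langle r_t\rangle,\qquad r_t=P\Big(\sum_j g_{t,j}\sigma_j>1\Big). \tag{9}
$$

Here $P$ refers to the bits and the average to the trajectory. The treatment of ties, $d_t=m_t$, does not affect the bounds in this subsection and the next. Lower bounds are proved with ties counted as correct, and upper bounds with ties counted as errors.

The main result consists of two statements, with universal constants $A,B>0$ and

$$
c=\ln2-\frac{\pi^2}{24}=0.2819\ldots
$$

**Lower bound.** *Every system (2) that satisfies assumptions 1–3 and has $0<h\le1$ obeys*

$$
r\ \ge\ \frac{A}{1+\ln L}\,\sqrt h\;e^{-c/h}. \tag{10}
$$

*If $h>1$, the bound holds with $h$ replaced by $1$.*

**Upper bound.** *For every delay $\tau\ge0$ and every $0<h\le1$ there is such a system, with $L=e^h$, for which*

$$
r\ \le\ B\,\sqrt h\;e^{-c/h}. \tag{11}
$$

Together they give Eq. (1) for the infimum over all systems with given $\tau$, $L$ and $0<h\le\min(1,\ln L)$.

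The constant $c$ has a simple interpretation. A coin of mean $v$ has the relative entropy

$$
\phi(v)=\frac{1+v}{2}\ln(1+v)+\frac{1-v}{2}\ln(1-v)=\sum_{k\ge1}\frac{v^{2k}}{2k(2k-1)} \tag{12}
$$

with respect to a fair coin, and

$$
\int_0^1\frac{\phi(v)}{v}\,dv=\sum_{k\ge1}\Big[\frac1{2k(2k-1)}-\frac1{4k^2}\Big]=c. \tag{13}
$$

For a map of constant slope $e^h$, a perturbation of unit size had size $e^{-hj}$ a time $j$ earlier. Random bits imitate it on average at an entropy cost of $\sum_j\phi(e^{-hj})\approx c/h$.

This picture is only heuristic. A delayed sender has many unstable directions, and their growth fluctuates. Appendices 3–5 prove that neither feature allows a smaller error rate than Eq. (10).

### C. Optimal Receivers

Consider the sender $x_t=f(x_{t-K})$ with the Bernoulli map $f(x)=ax \bmod 1$. This is Eq. (3) for $\epsilon=1$, or for $\tau=0$ and any $\epsilon$. It has $K$ exponents equal to $(\ln a)/K$, so $h=\ln a$.

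Let the receiver average several predictions of $x_t$,

$$
y_t=\sum_{j=1}^N g_j\,a^{-j}f^j(z_{t-jK}),\qquad \sum_{j=1}^N g_j\,a^{-j}=1, \tag{14}
$$

where $f^j$ is the $j$th iterate. Without a message this receiver synchronizes exactly after $NK$ steps, from any initial state. Its linear response is $d_t=\sum_j g_jm_{t-jK}$. Appendix 2 proves the upper bound (11) for

$$
g_j\propto\operatorname{artanh}(a^{-j}),\qquad N=\big\lceil h^{-1}\ln(e/h)\big\rceil. \tag{15}
$$

For stronger chaos the optimum can be found exactly. Let $a_*=1.839\ldots$ be the real root of $a^3=a^2+a+1$. Appendix 6 shows that, for this sender and any delay, the minimum over all receivers satisfying assumptions 1–3 is

$$
\min r=\begin{cases}1/8, & 3/2\le a<a_*,\\[2pt] 1/4, & a\ge2.\end{cases} \tag{16}
$$

At the slope $a=3/2$ used in Ref. [5], an optimal receiver is

$$
y_t=\tfrac1{19}\big[\,9f(z_{t-K})+6f^2(z_{t-2K})+4f^3(z_{t-3K})\,\big].
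$$

Its error rate is half that of the lowest step of the uni-directional staircase calculated there.

Other Bernoulli senders come close to the optimal exponent. Take any uni-directional sender with constant slopes $b_k$, such as Eq. (3) with arbitrary $\epsilon$ and $\tau$. For a real polynomial $V(\zeta)=\sum_j\nu_j\zeta^j$ with $\nu_0=1$, put

$$
y_t=z_t-\sum_j\nu_j\big[z_{t-j}-F(z_{t-j-1},\dots,z_{t-j-K})\big].
$$

The term $z_t$ cancels, and the receiver synchronizes in finite time. Its response satisfies

$$
1-\sum_jg_j\zeta^j=V(\zeta)\Big(1-\sum_kb_k\zeta^k\Big).
$$

Szegő's theorem states that the infimum over $V$ of the mean of $|V|^2w$ on the unit circle is the geometric mean of the weight $w$. With Jensen's formula it yields the classical minimal variance $\inf\sum_jg_j^2=e^{2h}-1$ [7]. Hoeffding's inequality gives $r\le\exp(-1/(2\sum_jg_j^2))$. For each such sender with $0<h\le1$, the infimum over receivers therefore satisfies

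$$
\frac{A\sqrt h}{1+\ln L}\,e^{-c/h}\ \le\ \inf r\ \le\ e^{1/4}\,e^{-1/(4h)}. \tag{17}
$$

The two coefficients of $1/h$ are $0.2819\ldots$ and $0.25$.

### D. Conditional Lyapunov Spectra

The transverse exponents depend on the receiver, and for the receiver (14) they are all equal to $-\infty$. The bound (10) depends instead on the conditional exponents of the sender.

For the bi-directional sender (4), Eq. (6) reads

$$
u_t=(1-\epsilon)f'(x_{t-1})\,u_{t-1}+\epsilon\kappa f'(x_{t-K})\,u_{t-K}. \tag{18}
$$

This is also the stability equation of an eavesdropper who drives a copy of the sender with the recorded signal. Mutual coupling is attractive because the partners can synchronize while such a copy cannot [5,12]. Equation (10) shows that this advantage has a price. If the copy is exponentially unstable, the partners have a positive error rate, for every map and every delay.

For Bernoulli maps the coefficients of Eq. (18) are nonnegative constants. Hence $h>0$ exactly when $a(1-\epsilon+\epsilon\kappa)>1$. Errors therefore occur throughout the interior of region I of the phase diagram in Ref. [5], where only the bi-directional setup synchronizes. For $a=3/2$ and $\tau=\kappa=0$ the condition is $\epsilon<1/3$, and the error-free interval found in Ref. [5] begins precisely at $\epsilon=1/3$.

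For $\kappa\ge1/2$ the converse holds at every delay. The linearized equation is

$$
d_t=a(1-\epsilon)d_{t-1}+a\epsilon(2\kappa-1)d_{t-K}+a\epsilon(1-\kappa)m_{t-K}.
$$

Its three coefficients are nonnegative and add up to $a(1-\epsilon+\epsilon\kappa)$. If $h=0$, induction gives $|d_t|\le M$. In this part of the synchronized region, the rate (9) vanishes if and only if $h=0$.

## IV. Small Networks

Any number of units can be included in $\xi$, and any of them can serve as the receiver. The bounds therefore apply to chains, rings and stars, provided that all outgoing signals of the sender carry the message.

In a uni-directional chain, $h$ depends on the first unit alone. A later unit can have a lower error rate than an earlier one, as observed in Ref. [5], but no unit can fall below Eq. (10). If the sender is $x_t=\frac32x_{t-K}\bmod1$, every synchronized unit of every driven network has $r\ge1/8$.

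In the bi-directional chain of three units, Ref. [5] found that the two outer units agree exactly despite the message. For this pair $g_{t,j}=0$. Equation (7) then shows that every solution of Eq. (6) decays, so a passive copy of the sender is stable as well. By Eq. (10), every error-free network of the form (2) has $h=0$, whatever its topology.

## V. Summary

A synchronizing receiver must reproduce the growing perturbations of the sender, and it loses a bit when the preceding bits imitate one of them. This mechanism fixes the minimal error rate at $\sqrt h\,e^{-c/h}$, up to a constant factor, for all delays and receiving networks. Explicit receivers attain this order, and exact minima were obtained for two ranges of Bernoulli slopes. For mutual coupling, the same bound ties the error rate of the partners to the instability of a passive copy.

The results concern linear response and the bit-by-bit sign decision that defines the chaos pass filter. They do not restrict decoders that process whole sequences or use error-correcting codes. Equation (1) is an optimum over senders and receivers, and a particular sender may perform worse. The constants $A$ and $B$ have not been optimized, and the proof gives a very small $A$. Equation (10) thus fixes the exponent and the power of $h$, but it is not a numerical estimate at moderate $h$.

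## Appendix: Proofs of the Bounds for the Bit Error Rate

The series (12) shows that $\phi(v)/v^2$ increases with $|v|$ and that $v^2/2\le\phi(v)\le v^2\ln2$. We also use two published inequalities.

- **Berry–Esseen** [13]. Let $Y=\sum_jY_j$ be a finite sum of independent centered variables, with variance $s^2$. Its distribution function differs from the Gaussian one, $\Phi(y/s)$, by at most $s^{-3}\sum_j\langle|Y_j|^3\rangle$.
- **Feige** [14]. A finite sum of independent nonnegative variables, each of mean at most one, is smaller than its mean plus one with probability at least $1/13$.

### 1. Sums of biased bits

We start from the standard change of measure of large deviation theory [15]. It was applied to half-spaces of the discrete cube in Ref. [16].

Let $X=\sum_{j=1}^Ng_j\sigma_j$ with $g_j\ge0$ and $\sum_jg_j>1$. Choose $\theta>0$ such that $\sum_jg_j\tanh(\theta g_j)=1$, and put

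$$
\psi_j=\theta g_j,\qquad\mu_j=\tanh\psi_j,\qquad I=\sum_j\phi(\mu_j).
$$

Let $P_*$ be the law of independent bits with means $\mu_j$. Under this law

$$
Y=\theta(X-1)=\sum_j\psi_j(\sigma_j-\mu_j)
$$

is centered and has variance $s^2=\sum_j\psi_j^2(1-\mu_j^2)$. Since $\phi(\mu_j)=\psi_j\mu_j-\ln\cosh\psi_j$, we have

$$
P(X>1)=e^{-I}\big\langle e^{-Y}\mathbf 1_{Y>0}\big\rangle_* . \tag{A1}
$$

The same identity holds with both inequalities non-strict.

From $\tanh\psi\le\psi\le\sinh\psi$ we get

$$
\sum_j\mu_j^2(1-\mu_j^2)\le s^2\le\sum_j\mu_j^2\le2I. \tag{A2}
$$

The third absolute moments of the terms of $Y$ add up to

$$
\sum_j\psi_j^3(1-\mu_j^4)\le2s\Big[\sum_j\psi_j^4(1-\mu_j^2)\Big]^{1/2}\le2s\sqrt{8I}.
$$

Here we used the Cauchy–Schwarz inequality and $\psi^2\le2\sinh\psi$. Therefore

$$
|P_*(Y\le y)-\Phi(y/s)|\le6\sqrt I/s^2\qquad\text{for all }y. \tag{A3}
$$

### 2. The upper bound

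For the receiver (14), (15) we have $\mu_j=e^{-hj}$ and $e^{-hN}\le h/e$. Comparing the decreasing sum $I$ with the integral (13) gives

$$
\frac ch\ \ge\ I\ \ge\ \frac ch-\ln2-\frac{e^{-2hN}}{2h}\ \ge\ \frac ch-1 .
$$

At least $1/(2h)$ indices $j\le N$ satisfy $1/2\le hj\le2$. Each contributes more than $1/100$ to the first sum in Eq. (A2), so $s^2\ge1/(200h)$.

By Eq. (A3), the $P_*$-probability that $Y$ lies in a given interval of unit length is at most

$$
\frac1s+\frac{12\sqrt I}{s^2}\le B_0\sqrt h,
$$

with a universal $B_0$. Splitting Eq. (A1) into such intervals yields

$$
P(X\ge1)\le e^{1-c/h}\,B_0\sqrt h\,\sum_{i\ge0}e^{-i}.
$$

This proves Eq. (11).

### 3. Error probability at a single time

Fix $C=1920$ and $0<\beta\le1$. For a finite sequence $v$ with $|v_j|<1$, define the cost

$$
E(v)=\sum_j\phi(v_j)\Big[1+\frac{C\beta}{\sqrt{1-v_j^2}}\Big]. \tag{A4}
$$

The second term penalizes nearly frozen bits. It is needed to obtain the correct power of $h$.

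We show that there is a universal $A_0>0$ with the following property. If $\sum_jg_jv_j>1$ and $E=E(v)\le1/\beta$, then

$$
P(X>1)\ge A_0\sqrt\beta\,e^{-1/\beta}\,(1/\beta-E)^2. \tag{A5}
$$

Replacing $g_j$ and $v_j$ by their absolute values preserves the hypotheses and the law of $X$. We may thus use Appendix 1. Put

$$
J=\sum_j\phi(v_j),\qquad R=\sum_j\frac{\phi(v_j)}{\sqrt{1-v_j^2}},\qquad S=\sum_jv_j^2(1-v_j^2),
$$

so that $E=J+C\beta R$. Hölder's inequality and $\phi(v)\le v^2$ give

$$
J^3\le R^2S. \tag{A6}
$$

*Comparison of $v$ with $\mu$.* The relative entropy of a coin of mean $v_j$ with respect to a coin of mean $\mu_j$ is

$$
D_j=\phi(v_j)-\phi(\mu_j)-\psi_j(v_j-\mu_j).
$$

Since $\sum_j\psi_j(v_j-\mu_j)>0$, the difference $\Delta=J-I$ satisfies $\Delta\ge\sum_jD_j\ge0$. In particular $I\le1/\beta$.

Write $v_j=\sin\alpha_j$ and $\mu_j=\sin\alpha_j'$ with angles in $[0,\pi/2)$. Jensen's inequality gives

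$$
D_j\ge-2\ln\sum_{\pm}\tfrac12\sqrt{(1\pm v_j)(1\pm\mu_j)}=-2\ln\cos\frac{\alpha_j-\alpha_j'}2\ge\frac{(\alpha_j-\alpha_j')^2}4 .
$$

The function $\sin\alpha\cos\alpha$ has Lipschitz constant one. The triangle inequality and Eq. (A2) therefore give

$$
\sqrt S\le s+2\sqrt\Delta . \tag{A7}
$$

*A first estimate.* Let $Z_j=\psi_j(1-\sigma_j)\ge0$, so that $Y=\sum_j(\langle Z_j\rangle_*-Z_j)$. Choose $i$ with the largest mean $\langle Z_i\rangle_*$. Under $P_*$ we have $Z_i=0$ with probability at least $1/2$.

Apply Feige's inequality to the other variables, divided by $\langle Z_i\rangle_*$. It shows that $\sum_{j\ne i}Z_j<\sum_j\langle Z_j\rangle_*$ with probability at least $1/13$. By independence, $P_*(Y>0)\ge1/26$.

Chebyshev's inequality gives $P_*(Y\ge8s)\le1/64$. Since $1/26-1/64>1/44$, Eq. (A1) yields

$$
P(X>1)\ge\tfrac1{44}\,e^{-I-8s}. \tag{A8}
$$

*A second estimate.* Put $\ell=\sqrt I/s$. Suppose that $s\ge40\ell$. Using Eq. (A3) and $\Phi(x)-\frac12\ge x/3$ on $[0,1]$, we find

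$$
P_*(0<Y\le40\ell)\ge\Big(\frac{40}3-12\Big)\frac\ell s\ge\frac{\sqrt I}{s^2}\ge\frac1{2\sqrt I}\ge\frac{\sqrt\beta}2 .
$$

If instead $s<40\ell$, we use Eq. (A8). In both cases

$$
P(X>1)\ge\tfrac1{44}\sqrt\beta\,e^{-I-320\ell}. \tag{A9}
$$

*Conclusion.* There are three cases.

(a) Let $J\le1/(2\beta)$. Then $s\le\beta^{-1/2}$, and Eq. (A8) gives
$$P(X>1)\ge\tfrac1{44}\exp\Big(-\frac1{2\beta}-\frac8{\sqrt\beta}\Big).$$
On $0<\beta\le1$ this is at least a constant times $\beta^{-3/2}e^{-1/\beta}$, which implies Eq. (A5).

(b) Let $J>1/(2\beta)$ and $s\le\sqrt\Delta$. Then $8s\le\Delta+16$, and Eq. (A8) gives $P(X>1)\ge\frac1{44}e^{-16-E}$.

(c) Let $J>1/(2\beta)$ and $s>\sqrt\Delta$. Equations (A7) and (A6) give
$$\ell\le3\sqrt{J/S}\le3R/J\le6\beta R.$$
Hence $I+320\ell\le E$, and Eq. (A9) gives $P(X>1)\ge\frac1{44}\sqrt\beta\,e^{-E}$.

In cases (b) and (c), Eq. (A5) follows from $e^x\ge x^2/2$ with $x=1/\beta-E\ge0$.

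### 4. Growth of perturbations

We now construct sequences $v$ from the dynamics of the sender and bound their total cost. The construction uses rank-one updates and a determinant, as in Kalman filtering and in the online approximation of convex bodies by ellipsoids [17].

Fix a typical trajectory. Let $\mathbf u_t\in\mathbb R^K$ be the vector solution of Eq. (6) for which $\mathbf u_0,\dots,\mathbf u_{K-1}$ are the unit vectors. By Eq. (7),

$$
\delta_t=\Big\|\mathbf u_t-\sum_{j=1}^tg_{t,j}\mathbf u_{t-j}\Big\|\longrightarrow0 .
$$

Let $Q_{K-1}$ be the $K\times K$ identity matrix. For $t\ge K$ put $q_t=\mathbf u_t^\top Q_{t-1}\mathbf u_t$. If $q_t\le1$, let $Q_t=Q_{t-1}$. Otherwise let

$$
\mathbf w_t=\frac{Q_{t-1}\mathbf u_t}{q_t},\qquad Q_t=Q_{t-1}-(q_t-1)\,\mathbf w_t\mathbf w_t^\top .
$$

In the second case $\mathbf u_t\cdot\mathbf w_t=1$, and the Cauchy–Schwarz inequality gives the matrix inequality

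$$
q_t\,\mathbf w_t\mathbf w_t^\top\preceq Q_{t-1}. \tag{A10}
$$

It follows that $Q_{t-1}/q_t\preceq Q_t\preceq Q_{t-1}$ in this case. The matrices thus remain positive definite and never increase, and $\|\mathbf w_t\|\le1$. By construction,

$$
\mathbf u_i^\top Q_t\mathbf u_i\le1\quad(0\le i\le t),\qquad\det Q_t=\frac{\det Q_{t-1}}{\max(1,q_t)} . \tag{A11}
$$

Applying the triangle inequality in the norm of $Q_{t-1}$ to Eq. (6) gives $q_t\le L^2$.

*Total growth.* Let $U_T$ be the matrix with rows $\mathbf u_{T-K+1},\dots,\mathbf u_T$. It is the propagator of Eq. (6). By the multiplicative ergodic theorem [18], the growth rates of its singular values are the conditional exponents. Hence

$$
\ln\det(1+U_T^\top U_T)=2hT+o(T).
$$

Equation (A11) gives $\operatorname{tr}[Q_T(1+U_T^\top U_T)]\le2K$. This product has positive eigenvalues, so its determinant is at most $2^K$. Consequently

$$
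\sum_{t=K}^T\ln\max(1,q_t)\ge2hT-o(T).
$$

Fix $\gamma>1$. Call a time $t$ *active* if $p_t=q_t/\gamma^2>1$, and let $\sum'$ denote the sum over active times up to $T$. Then

$$
{\sum}'\ln p_t\ge2(h-\ln\gamma)T-o(T). \tag{A12}
$$

For an active time define

$$
v_{t,j}=\gamma\,\mathbf u_{t-j}\cdot\mathbf w_t,\qquad1\le j\le t .
$$

Equations (A10) and (A11) give

$$
p_t\,v_{t,j}^2\le\mathbf u_{t-j}^\top Q_{t-1}\mathbf u_{t-j}\le1, \tag{A13}
$$

so $|v_{t,j}|<1$. For all sufficiently large active $t$,

$$
\sum_{j=1}^tg_{t,j}v_{t,j}\ge\gamma(1-\delta_t)>1 . \tag{A14}
$$

*Total cost.* Write the summand of Eq. (A4) as $v^2\omega(v^2)$. The function $\omega$ is positive and increasing on $[0,1)$, so $\Omega(q)=\int_0^q\omega$ is increasing and convex. From Eq. (13) and $\phi(v)\le v^2$ we get

$$
\Omega(1)\le2c+2C\beta\int_0^1\frac{v\,dv}{\sqrt{1-v^2}}=2c+2C\beta .
$$

Consider the nonnegative quantity

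$$
W_t=\sum_{i=0}^t\Omega(\mathbf u_i^\top Q_t\mathbf u_i).
$$

It starts at $W_{K-1}=K\Omega(1)$. Each step adds one term of size at most $\Omega(1)$, and no old term increases.

At an active time, consider the term with $i=t-j$. By Eq. (A13), its argument before the update is at least $p_tv_{t,j}^2$. The update lowers the argument by

$$
(q_t-1)\,v_{t,j}^2/\gamma^2\ge(p_t-1)\,v_{t,j}^2 .
$$

By convexity, the term itself decreases by at least

$$
\Omega(p_tv_{t,j}^2)-\Omega(v_{t,j}^2)\ge(p_t-1)\,v_{t,j}^2\,\omega(v_{t,j}^2).
$$

Let $E_t$ be the cost (A4) of the sequence $v_{t,j}$. Summing over $j$ and $t$ and using $W_T\ge0$, we obtain

$$
{\sum}'(p_t-1)E_t\le2(c+C\beta)(T+1). \tag{A15}
$$

The dimension $K$ does not occur in the leading terms of Eqs. (A12) and (A15). This is why the final bound is independent of the delay.

### 5. The lower bound

Only the inequality (A12) involves $h$, so any $h>1$ may be replaced by $1$. Let $0<h\le1$, and choose $\beta>0$ and $\gamma$ by

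$$
h=c\beta+(C+2)\beta^2,\qquad\ln\gamma=\beta^2 .
$$

Then $\beta\le1$ and $\beta\le h/c$. Hence

$$
\beta\ge\frac h{c+C+2},\qquad\frac1\beta=\frac ch+\frac{(C+2)\beta}h\le\frac ch+\frac{C+2}c . \tag{A16}
$$

Put $\eta_t=\beta E_t$. Subtracting $\beta$ times Eq. (A15) from Eq. (A12) gives

$$
{\sum}'\big[\ln p_t-\eta_t(p_t-1)\big]\ge2\beta^2T-o(T).
$$

The bracket can be bounded from above in three ranges.

- For $\eta_t\ge1$ it is not positive.
- For $1/2\le\eta_t<1$, maximizing over $p_t$ gives the bound $\eta_t-1-\ln\eta_t\le(1-\eta_t)^2$.
- For $\eta_t<1/2$ it is at most $2\ln L\le8(1-\eta_t)^2\ln L$.

In every case it is at most $(1+8\ln L)(1-\eta_t)_+^2$, where $x_+=\max(x,0)$. Dividing by $\beta^2$, we find

$$
\liminf_{T\to\infty}\frac1T{\sum}'(1/\beta-E_t)_+^2\ge\frac2{1+8\ln L}. \tag{A17}
$$

By Eq. (A14), the estimate (A5) applies to $\sum_{j\le t}g_{t,j}\sigma_j$ at all large active times with $E_t\le1/\beta$. The rest of the series in Eq. (9) is independent and symmetric, so it is nonnegative with probability at least $1/2$. Thus at all large active times

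$$
r_t\ge\tfrac12A_0\sqrt\beta\,e^{-1/\beta}\,(1/\beta-E_t)_+^2 .
$$

By the ergodic theorem, the time average of $r_t$ equals $r$. Equation (A17) therefore gives

$$
r\ge\frac{A_0\sqrt\beta\,e^{-1/\beta}}{1+8\ln L}.
$$

Together with Eq. (A16), this proves Eq. (10).

### 6. Exact minima for the Bernoulli map

Take the sender $x_t=ax_{t-K}\bmod1$ and any receiver. In Eq. (7), choose the solution with $u_{iK}=a^i$ that vanishes at all other times. Dividing by $a^i$ gives

$$
\sum_{j=1}^ig_{iK,jK}\,a^{-j}\longrightarrow1 .
$$

The remainder of the infinite series tends to zero in probability, because the response is stationary and square summable. The law of the full series does not depend on time. Hence $\sum_{j\ge1}g_{t,jK}\,a^{-j}=1$ almost surely.

Let $g_1^*\ge g_2^*\ge\dots$ be the decreasing rearrangement of all $|g_{t,j}|$. Then $\sum_jg_j^*a^{-j}\ge1$. Suppose that $a\ge1+1/k$ for an integer $k\ge1$, so that $\sum_ja^{-j}\le k$. We have the identity

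$$
\sum_{j\le k}g_j^*-\sum_{j\ge1}g_j^*a^{-j}
=\sum_{j\le k}(g_j^*-g_k^*)(1-a^{-j})+\sum_{j>k}(g_k^*-g_j^*)a^{-j}+g_k^*\Big(k-\sum_{j\ge1}a^{-j}\Big).
$$

All terms on the right are nonnegative. They cannot all vanish, since $g^*$ is nonzero and tends to zero. Therefore $g_1^*+\dots+g_k^*>1$.

With probability $2^{-k}$, these $k$ coefficients all enter Eq. (9) with a positive sign. Independently, the remaining sum is nonnegative with probability at least $1/2$. Thus

$$
r\ge2^{-k-1}\qquad\text{for }a\ge1+1/k .
$$

The choices $k=2$ and $k=1$ give the lower bounds in Eq. (16).

For the matching upper bounds, take equal $g_j$ in Eq. (14). An error or a tie then has the probability

$$
P\Big(\sum_{j=1}^N\sigma_j\ge\sum_{j=1}^Na^{-j}\Big).
$$

For $N=3$ and $1<a<a_*$, the threshold lies strictly between $1$ and $3$, so the probability is $1/8$. For $N=2$, it lies strictly between $0$ and $2$, so the probability is $1/4$. This proves Eq. (16).

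## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] K. M. Cuomo and A. V. Oppenheim, Phys. Rev. Lett. **71**, 65 (1993).

[3] I. Fischer, Y. Liu, and P. Davis, Phys. Rev. A **62**, 011801 (2000); A. Murakami and K. A. Shore, Phys. Rev. A **72**, 053810 (2005).

[4] A. Argyris *et al.*, Nature **438**, 343 (2005).

[5] S. Zeeb, J. Kestler, I. Kanter, and W. Kinzel, *Chaos Pass Filter: Linear Response of Synchronized Chaotic Systems*, arXiv:1301.6929. See also the earlier preprint arXiv:0806.4291.

[6] T. Stojanovski, L. Kocarev, and R. Harris, IEEE Trans. Circuits Syst. I **44**, 1014 (1997); A. S. Dmitriev, G. A. Kassian, A. D. Khilinsky, and M. Hasler, arXiv:nlin/0205029.

[7] N. Elia, IEEE Trans. Autom. Control **49**, 1477 (2004); J. H. Braslavsky, R. H. Middleton, and J. S. Freudenberg, IEEE Trans. Autom. Control **52**, 1391 (2007).

[8] P. A. Iglesias, Automatica **37**, 1541 (2001); N. Wan, D. Li, N. Hovakimyan, and P. G. Voulgaris, arXiv:2304.09274.

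[9] S. Fang and Q. Zhu, arXiv:2012.12174.

[10] Y. Chembo Kouomou, P. Colet, L. Larger, and N. Gastaud, IEEE J. Quantum Electron. **41**, 156 (2005).

[11] J. Theiler and L. A. Smith, Phys. Rev. E **51**, 3738 (1995). For the associated nonanalytic spectra, see C. Beck and F. Schlögl, *Thermodynamics of Chaotic Systems* (Cambridge University Press, 1993).

[12] I. Kanter, E. Kopelowitz, J. Kestler, and W. Kinzel, EPL **83**, 50005 (2008).

[13] I. G. Shevtsova, Dokl. Math. **82**, 862 (2010).

[14] U. Feige, SIAM J. Comput. **35**, 964 (2006).

[15] R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960).

[16] M. E. Dyer, Z. Füredi, and C. McDiarmid, Random Struct. Algorithms **3**, 91 (1992).

[17] D. P. Woodruff and T. Yasuda, *High-Dimensional Geometric Streaming in Polynomial Space*, Proc. FOCS (2022); *Online Lewis Weight Sampling*, Proc. SODA (2023).

[18] V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968); D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).
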